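\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\afont}{\mathbf{A}}
\newcommand{\bfont}{\mathbf{B}}
\newcommand{\bdr}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Cp}{\mathbf{C}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\frD}{\mathfrak{d}}
\newcommand{\vp}{\operatorname{val}_p}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\smallo}{\operatorname{o}}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\eps}{\varepsilon}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}

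\title{The closure of an algebraic extension in $\bdr^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For every algebraic extension $L$ of a $p$-adic field, we compute the closure of $L$ in $\mathbf{B}_{\mathrm{dR}}^+$ and in each $\mathbf{B}_{\mathrm{dR}}^+/\operatorname{Fil}^n$. When it is not the whole ring of invariants, $\theta$ identifies it with the field of vectors of $\widehat{L}$ that are flat to order $n-1$ along the ramification filtration. In that case we describe, up to commensurability, the lattices of $L$ cut out by all of Colmez's higher differentials. We also prove a Stone--Weierstrass theorem: a subalgebra of $(\mathbf{B}_{\mathrm{dR}}^+)^{\operatorname{Gal}(\overline{K}/L)}$ is dense as soon as it is dense modulo $\operatorname{Fil}^2$, and we determine when this happens.
\end{abstract}

\maketitle

\tableofcontents

\setlength{\baselineskip}{18pt}

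\section*{Introduction}

Throughout this note, $K$ is a complete discretely valued field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$, and $\Cp$ is the completion of an algebraic closure $\Kbar$. We write $\bfont_n$ for the Banach algebra $\bdr^+/\Fil^n \bdr^+$, and $\bfont_\infty = \varprojlim \bfont_n$ for $\bdr^+$. These rings contain $\Kbar$ and come with a map $\theta$ to $\Cp$. Given an extension $L \subset \Kbar$ of $K$, we put $G_L = \Gal(\Kbar/L)$ and $\bfont_n(\hat{L}) = \bfont_n^{G_L}$, and we denote by $\hat{L}^n \subset \bfont_n(\hat{L})$ the closure of $L$.

Colmez proved that $\Kbar$ is dense in $\bdr^+$ (see \cite{C12}). Iovita and Zaharescu took up the case of a general $L$ in \cite{IZ99a}. They showed that $\hat{L}^n = \bfont_n(\hat{L}) \simeq \hat{L}$ if $L/K$ is not deeply ramified. For deeply ramified extensions, they translated density into conditions on higher differentials (see also \cite{O10}), and gave examples of both density and non-density in $\bfont_2$. The question bears on the computation of Bloch--Kato groups, by work of Ponsinet \cite{P24}. Our starting point is Berger's paper \cite{B24}. It computes $\hat{L}^2$, and shows that $\hat{L}^2 \neq \bfont_2(\hat{L})$, when $L/K$ is an almost totally ramified $p$-adic Lie extension of dimension $1$. We compute $\hat{L}^n$ for all $n \leq \infty$ and all $L$.

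For $u>0$, let $G^u \subset G_K$ be the ramification group of upper index $e_K u-1$, where $e_K$ is the absolute ramification index of $K$. Let $L_u$ be the set of elements of $L$ fixed by $G^u$. We say that $L/K$ is \emph{thin} if there is $u_0>0$ such that
\[ [L_u : L_{u_0}] = \bigO(p^u) \quad \text{as $u \to +\infty$}. \]
A $p$-adic Lie extension is thin exactly when its inertia group has dimension at most $1$, and the Kummer tower of a uniformizer is thin (remark \ref{examples}). We say that $x \in \hat{L}$ is \emph{flat to order $r$} if $\sup_{g \in G^u} |g(x)-x| = \smallo(p^{-ru})$, and flat to order $\infty$ if this holds for every $r$.

\begin{enonce*}{Theorem A}
Let $L/K$ be an algebraic extension, and take $2 \leq n \leq \infty$.
\begin{enumerate}
\item If $L/K$ is thin, then $\hat{L}^n$ is a field, which $\theta$ maps isomorphically onto the set of vectors of $\hat{L}$ that are flat to order $n-1$. These vectors are the sums $\sum_{m \geq 1} y_m$ where $y_m \in L_m$ and $p^{-rm} y_m \to 0$ for every integer $r<n$.
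\item If $L/K$ is not thin, then $\hat{L}^n = \bfont_n(\hat{L})$, and this ring is not a field.
\end{enumerate}
\end{enonce*}

For instance, the closure of $\Qp(\mu_{p^\infty})$ in $\bdr^+$ is the field of sums $\sum y_m$ with $y_m \in \Qp(\mu_{p^m})$ and $\vp(y_m)/m \to +\infty$.

The topology of $\bfont_{r+1}$ is given on $\Kbar$ by Colmez's lattice $\OO^{(r)}$. Here $\OO^{(0)} = \OO_{\Kbar}$, and $\OO^{(r)}$ is the kernel of $d : \OO^{(r-1)} \to \OO_{\Kbar} \otimes \Omega_{\OO^{(r-1)}/\OO_K}$. Put $\OO_L^{(r)} = L \cap \OO^{(r)}$, so that $\OO_L^{(1)} = \OO_L^{d=0}$. Part (1) of theorem A comes from a description of these lattices.

\begin{enonce*}{Theorem B}
Take $r \geq 1$. The extension $L/K$ is thin if and only if $\OO_L^{(r)}$ is commensurable with $\sum_{m \geq 1} p^{rm} \OO_{L_m}$.
\end{enonce*}

The three theorems of \cite{B24} are the case $n=2$, $r=1$ of these statements, for the extensions considered there.

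We then replace $L$ by an arbitrary subalgebra. The problem of finding topological generators of $\bfont_n(\hat{L})$ goes back to \cite{IZ99b}, and the next result says exactly which subsets generate.

\begin{enonce*}{Theorem C}
Let $L/K$ be deeply ramified, take $2 \leq n \leq \infty$, and let $R$ be a $K$-subalgebra of $\bfont_n(\hat{L})$ such that $\theta(R)$ is dense in $\hat{L}$. Then $R$ fails to be dense in $\bfont_n(\hat{L})$ if and only if $L/K$ is thin and the image of $R$ in $\bfont_2$ is contained in $\hat{L}^2$.
\end{enonce*}

Thus the obstruction found in $\bfont_2$ is the only one, at every level. If $L/K$ is thin and deeply ramified, then $\hat{L}^2$ is a maximal closed subalgebra of $\bfont_2(\hat{L})$, and its inverse image contains every proper closed $L$-subalgebra of $\bdr^+(\hat{L})$. We do not classify the closed subalgebras of this inverse image.

The proofs do not use the results of \cite{B24}. Following an idea of \cite{C12}, we write the elements of a finite extension of $K$ as polynomials in a lift of a uniformizer. The upper bound for $\OO_L^{(r)}$ is obtained by integrating the derivatives of these polynomials over small discs. Dually, a linear form that kills $L$ gives rise to exact rational differential forms, and we study their primitives.

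\section{The rings $\bfont_n$}
\label{ringsec}

In this section $n$ is finite. We put $|x| = p^{-\vp(x)}$, and we fix a uniformizer $\varpi$ of $K$. Let $\afont = \OO_K \otimes_{W(k)} W(\OO_{\Cp}^\flat)$, and let $I$ be the kernel of $\theta : \afont \to \OO_{\Cp}$ (see \cite{F94}). The ideal $I$ is generated by any of its elements whose image in $\afont/\varpi = \OO_{\Cp}^\flat$ has valuation $\vp(\varpi)$. The ring $\afont/I^n$ is the unit ball of a norm $\|\cdot\|_n$, with values in $|K|$, that defines the topology of $\bfont_n$. By theorem 3.1 of \cite{C12},
\[ \OO^{(r)} = \{ x \in \Kbar \text{ such that } \|x\|_{r+1} \leq 1 \}. \]

The extension $L/K$ is deeply ramified if the valuations of the differents of its finite subextensions are unbounded, or equivalently if $\hat{L}$ is perfectoid (see \cite{CG96} and remark 3.3 of \cite{S12}). In this case the ring $\afont_L = \OO_K \otimes_{W(k)} W(\OO_{\hat{L}}^\flat)$ maps onto $\OO_{\hat{L}}$ and contains a generator $\xi$ of $I$. The Ax--Sen--Tate theorem then shows that the graded pieces of $\bfont_n(\hat{L})$ are the $\hat{L} \cdot \xi^j$ for $0 \leq j<n$, and that its unit ball is $\afont_L/\xi^n$.

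\begin{lemm}
\label{weight}
For $m \geq 0$, the norm $\|x\|_{n,m} = \max_{1 \leq j \leq n} p^{-(j-1)m} \|x\|_j$ on $\bfont_n$ is submultiplicative. We have $\|x\|_n \leq p^{(n-1)m} \|x\|_{n,m}$, and $\|x\|_{n,m} \to \|x\|_1$ as $m \to +\infty$.
\end{lemm}

\begin{proof}
If $\xi$ generates $I$, we can write $x = \sum_{i<n} x_i \xi^i$ with $\|x_i\|_n \leq \|x\|_{i+1}$. Therefore $\|xy\|_{j+1} \leq \max_{i+i' \leq j} \|x\|_{i+1} \|y\|_{i'+1}$. This gives the first assertion, and the others are clear.
\end{proof}

\begin{prop}
\label{newton}
If $R$ is a closed $K$-subalgebra of $\bfont_n$, then $R$ contains every $\alpha \in \Kbar$ that lies in the closure of $\theta(R)$.
\end{prop}

\begin{proof}
We use Newton's method. Let $P$ be the minimal polynomial of $\alpha$, take $S \in K[X]$ with $SP' \equiv 1 \bmod P$, and let $N = X - SP$. Then $N(\alpha+Y) = \alpha + Y^2 V(Y)$ with $V \in K(\alpha)[Y]$. Choose $c>1$ such that $\|v\|_1 < c$ for all coefficients $v$ of $V$, and choose $a \in R$ with $\|a-\alpha\|_1 < 1/c$. For $m$ large, these inequalities also hold for $\|\cdot\|_{n,m}$. By lemma \ref{weight}, the iterates of $a$ under $N$ converge to $\alpha$.
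\end{proof}

Let $K'$ be the completion of the maximal unramified subextension of $L/K$. Replacing $L/K$ by $LK'/K'$ does not change $\afont$, $G_L$ or the groups $G^u$. Moreover $L_u$ is dense in $(LK')_u = L_u K'$ for each norm $\|\cdot\|_n$. It is therefore enough to prove our theorems for $LK'/K'$. (For theorem B, use lemma \ref{flat}, which holds for any $L$. For theorem C, use prop \ref{newton}.) \emph{From now on, $L/K$ is totally ramified and $L \neq K$.}

The letter $F$ always denotes a finite extension of $K$ with $K \subsetneq F \subset L$. We attach the following data to each $F$, adding an index $F$ only when necessary:
\begin{itemize}
\item the degree $e=[F:K]$, a uniformizer $\pi$, and its Eisenstein polynomial $E \in \OO_K[X]$;
\item a lift $\tilde{\pi} \in \afont$ of $\pi$, taken in $\afont_L$ if $L/K$ is deeply ramified;
\item the number $D = |E'(\pi)|^{-1} = p^{\vp(\frD_{F/K})}$.
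\end{itemize}
Let $\|\cdot\|$ be the Gauss norm on $K(X)$. The quotient and remainder of a polynomial $P$ by a power of $E$ have norm at most $\|P\|$. Since $1,\pi,\dots,\pi^{e-1}$ have distinct valuations modulo $\vp(K^\times)$, we have
\begin{equation}
\label{gauss}
|P(\pi)| \leq \|P\| \leq p \, |P(\pi)| \quad \text{if $P \in K[X]$ and $\deg P < e$}.
\end{equation}
In particular $\|E'\| \leq p/D$.

\begin{lemm}
\label{isom}
The element $E(\tilde{\pi})$ generates $I$, and $\|P(\tilde{\pi})\|_n = \|P\|$ if $P \in K[X]$ has degree $<ne$. If $x \in F$, then $x = P_x(\tilde{\pi})$ in $\bfont_n$, where $P_x \in K[X]$ is the polynomial of degree $<ne$ such that $P_x \equiv g(x) \bmod (X-g(\pi))^n$ for all $g \in G_K$.
\end{lemm}

\begin{proof}
As $e \geq 2$, the image of $\tilde{\pi}$ in $\OO_{\Cp}^\flat$ has valuation $\vp(\varpi)/e$. Hence $E(\tilde{\pi})$ generates $I$, and the map $\OO_K[X]/E^n \to \afont/I^n$ is injective modulo $\varpi$, so that it is an isometry. Finally, $P_x(\tilde{\pi})-x$ is divisible by $(\tilde{\pi}-\pi)^n$, which is zero in $\bfont_n$.
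\end{proof}

If $F_0 \subset F$, let $\phi \in \OO_K[X]$ be the polynomial of degree $<e$ such that $\phi(\pi) = \pi_{F_0}$. Its reduction modulo $\varpi$ vanishes to order $[F:F_0]$ at $0$, so that
\begin{equation}
\label{unit}
E_{F_0} \circ \phi = E \cdot U \quad \text{with $U \in \OO_K[X]$ and $U(0) \in \OO_K^\times$}.
\end{equation}
Differentiating at $\pi$ gives $|\phi'(\pi)| = D_{F_0}/D$.

\begin{lemm}
\label{approx}
Assume that $L/K$ is deeply ramified, and take $z \in \afont_L$ and $\eps>0$. There exist $F_0$ and $f_0 \in \OO_K[X]$ such that for all $F \supset F_0$, the polynomial $f = f_0 \circ \phi$ satisfies
\[ \|z-f(\tilde{\pi})\|_n \leq \eps, \qquad f(\pi) \in F_0, \qquad \|f'\| \leq p D_{F_0}/D. \]
\end{lemm}

\begin{proof}
Write $z = \sum_{i \geq 0} \varpi^i [z_i]$, and take $s \geq 1$ with $|\varpi^s| \leq \eps$. Let $q=p^{s+n}$ and $J = (\varpi,I)$. For $i<s$, choose $x_i \in \OO_L$ congruent to $\theta([z_i^{1/q}])$ modulo $\varpi$. Choose $F_0$ containing the $x_i$, write $x_i = \psi_i(\pi_{F_0})$ with $\psi_i \in \OO_K[X]$, and let $f_0 = \sum_{i<s} \varpi^i \psi_i^q$.

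We have $\psi_i(\phi(\tilde{\pi})) \equiv [z_i^{1/q}] \bmod J$. Since $p \in J$, the $q$-th powers are congruent modulo $J^{s+n} \subset (\varpi^s,I^n)$. This proves the first inequality. The last one follows from \eqref{gauss} applied to $\phi'$.
\end{proof}

\section{Ramification in thin extensions}
\label{ramsec}

We use the classical description of ramification groups by discs (see the appendix of \cite{D84}, or \cite{AS02}). For $u>0$, define $\rho(u)>0$ by $\sum_{E(\alpha)=0} \min(\rho(u),\vp(\alpha-\pi)) = u$. Let $\Delta_u$ be the set of $z \in \Cp$ such that $\vp(z-\pi) \geq \rho(u)$. The sup norm on $\Delta_u$ of $P = \sum_j P^{[j]}(\pi) (X-\pi)^j \in \Cp[X]$ is
\[ |P|_u = \max_j |P^{[j]}(\pi)| \, p^{-j \rho(u)}, \quad \text{where $P^{[j]} = P^{(j)}/j!$}. \]
We have $|P|_u \leq \|P\|$ and $|E|_u = p^{-u}$. Let $\nu(u) = [F:F_u]$. This is the size of the $G^u$-orbit of $\pi$, and it is a power of $p$ if $u>1$.

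\begin{lemm}
\label{discs}
If $F_0 \subset F$, then $\phi(\Delta_{F,u}) = \Delta_{F_0,u}$. The roots of $E$ in $\Delta_u$ are the $g(\pi)$ with $g \in G^u$.
\end{lemm}

\begin{proof}
By \eqref{unit}, $\phi(\Delta_{F,u})$ is a disc around $\pi_{F_0}$ on which $E_{F_0}$ has sup norm $p^{-u}$. This proves the first assertion. If $F/K$ is Galois, the second one is the formula for the Herbrand function in lemma 3 of \S IV.3 of \cite{S68}. In general, after an unramified extension of $K$, the Galois closure $F'$ of $F$ is totally ramified. By the first assertion and \eqref{unit}, the roots of $E$ in $\Delta_u$ are the images of the roots of $E_{F'}$ in $\Delta_{F',u}$.
\end{proof}

It follows that $\rho(u) = \int_0^u \nu(w)^{-1} dw$. As $u = \rho(u) + \vp(E'(\pi))$ for $u \gg 0$, we get
\begin{equation}
\label{different}
\vp(\frD_{F/K}) = \int_0^\infty (1-\nu(w)^{-1}) \, dw, \quad \text{and} \quad \rho(u) \geq u - \vp(\frD_{F/K}) \text{ for all $u$}.
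\end{equation}

We need two more standard facts. The first is Ax's theorem \cite{A70}: if $M/K$ is algebraic and $x \in \Kbar$, there is $s \in M$ such that $|x-s| \leq p^2 \max_{g \in G_M} |g(x)-x|$. The second follows from the binomial formula: if $q$ is a power of $p$ and $z,z' \in \OO_{\Cp}$, then
\begin{equation}
\label{powers}
\vp(z^q-z'^q) \geq \kappa(q \cdot \vp(z-z')), \quad \text{where } \kappa(s) = \min_{i \in \ZZ_{\geq 0}} (i+p^{-i}s).
\end{equation}
Note that $\kappa(s) \to +\infty$ as $s \to +\infty$. Let $c_0 = 3p^4$.

\begin{prop}
\label{ramif}
If $\nu(u)=1$, then $D \leq p^u$. If $\nu(u)>1$, then
\begin{enumerate}
\item $\nu(u) \rho(u) \leq c_0$;
\item $\vp(\frD_{F/K}) \geq \vp(\frD_{F_u/K}) \geq u-c_0$;
\item $\nu(u) \leq p^{c_0+1+w-u} \nu(w)$ for $0<w \leq u$.
\end{enumerate}
\end{prop}

\begin{proof}
Applying \eqref{different} to $F_u$ gives $\vp(\frD_{F_u/K}) = u - \nu(u)\rho(u)$. This proves the first assertion, shows that (1) implies (2), and proves (1) for $u \leq 1$.

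Assume that $u>1$, and let $q=\nu(u)/p$. The valuation of $\pi^q$ is not in $\vp(F_u^\times)$, so that $|\pi^q-s| \geq |\pi^q| \geq 1/p$ for all $s \in F_u$. By Ax's theorem, $\vp(g(\pi)^q-\pi^q) \leq 3$ for some $g \in G^u$. Hence $\kappa(q \rho(u)) \leq 3$ by \eqref{powers}, and $q\rho(u) \leq 3p^3$. This is (1).

Finally, $u-c_0-w \leq \vp(\frD_{F_u/F_w}) \leq 1+\vp([F_u:F_w])$, where the second inequality is the usual bound for the different (\S III.6 of \cite{S68}). Since $[F_u:F_w] = \nu(w)/\nu(u)$, this implies (3).
\end{proof}

In particular, if $L/K$ is not deeply ramified, then $L=L_u$ for some $u$, and $L/K$ is thin.

\begin{coro}
\label{thin}
If $L/K$ is thin, there are $u_0,c_1>0$ such that $\nu_F(u) \leq c_1 D_F \, p^{-u}$ for all $F$ and all $u \geq u_0$ with $\nu_F(u)>1$. Conversely, if there are $u_0$ and $F_0$ such that $\nu_F(u_0)/D_F$ is bounded for $F \supset F_0$, then $L/K$ is thin.
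\end{coro}

\begin{proof}
For $u \geq u_0$, the degree $[L_u:L_{u_0}]$ is the size of the $G^{u_0}$-orbit of the inclusion $L_u \to \Kbar$. It is therefore the increasing limit of the $\nu_F(u_0)$ for $F \subset L_u$. These $F$ satisfy $D_F \leq p^u$, which proves the converse.

If $L/K$ is thin, note that $F \subset L_u$ for $u = u_0+c_0+\vp(\frD_{F/K})$ by (2) of prop \ref{ramif}. Hence $\nu_F(u_0)/D_F$ is bounded, and we apply (3) with $w=u_0$.
\end{proof}

\begin{rema}
\label{examples}
Suppose that $\Gal(L/K)$ is a $p$-adic Lie group of dimension $d$, with a Lie filtration $\{\Gamma(m)\}_m$. By Sen's theorem \cite{S72}, there is a constant $c$ such that the image of $G^m$ lies between $\Gamma(m+c)$ and $\Gamma(m-c)$ for $m \gg 0$. Hence $L/K$ is thin if and only if $d \leq 1$. For a $\Zp$-extension, $L_m$ is the $m$-th layer up to a bounded shift.

The extension $K(\varpi^{1/p^\infty})/K$ is also thin. Its layers satisfy $[F:K] \leq D_F$, so that $[F:K] \leq pD_F$ for all its finite subextensions, by the bound for the different used above.
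\end{rema}

The next lemma controls the denominators that appear in a primitive. Its bound does not depend on the degree of $P$.

\begin{lemm}
\label{integ}
If $P \in \Cp[X]$ and $u>0$, then $|P-P(\pi)|_{u+1} \leq \nu(u) \, |P'|_u$.
\end{lemm}

\begin{proof}
For $j \geq 1$ we have $|P^{[j]}(\pi)| \, p^{-j\rho(u)} \leq j \, |P'|_u$. Now $\rho(u+1) \geq \rho(u)+1/\nu(u)$, and $j p^{-j/\nu(u)} \leq \nu(u)$.
\end{proof}

\section{The lattices $\OO_L^{(r)}$}
\label{lattsec}

This section proves theorems A and B for thin extensions. Fix $r \geq 1$. We start with two estimates that hold for every $F$.

\begin{prop}
\label{estim}
If $x \in F$, then
\begin{enumerate}
\item $\|x\|_{r+1} \leq p r D \, \|x\|_r$;
\item $|g(x)-x| \leq p \, \nu(u) D^{-1} p^{-(r-1)u} \, \|x\|_{r+1}$ for all $u>0$ and $g \in G^{u+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P_x$ be the polynomial of lemma \ref{isom} for $n=r+1$. Write $P_x = P + E^r S$ with $\deg P < re$ and $\deg S<e$, so that $\|x\|_r = \|P\|$ and $\|x\|_{r+1} = \max(\|P\|,\|S\|)$. The polynomial $P_x'$ is divisible by $E^r$. Therefore $P' = E^{r-1} T$, where $T$ is the remainder of $-rE'S$ modulo $E$.

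We have $|rE'(\pi)S(\pi)| \leq \|T\| \leq \|P\|$, and (1) follows from \eqref{gauss}. We also have $\|T\| \leq p \|S\|/D$, so that $|P'|_u \leq p D^{-1} p^{-(r-1)u} \|S\|$. Since $g(x)-x = P(g(\pi))-P(\pi)$ and $g(\pi) \in \Delta_{u+1}$, lemma \ref{integ} gives (2).
\end{proof}

By (1) and prop \ref{ramif}, we have
\begin{equation}
\label{upper}
\|y\|_{r+1} \leq r! \, p^{r+1} \cdot p^{rm} |y| \quad \text{for all $y \in L_m$}.
\end{equation}
Let $M_r = \sum_{m \geq 1} p^{rm} \OO_{L_m}$, the sums being finite. For $x \in \hat{L}$, let
\[ N_r(x) = \max \Bigl( |x|, \ \sup_{u>0} \sup_{g \in G^u} p^{ru} |g(x)-x| \Bigr) \in [0,+\infty]. \]

\begin{lemm}
\label{flat}
The unit ball of $N_r$ in $L$ is commensurable with $M_r$. The vectors of $\hat{L}$ that are flat to order $r$ form a field, which is the completion of $L$ for $N_r$. They are the sums $\sum_{m \geq 1} y_m$ with $y_m \in L_m$ and $p^{-rm} y_m \to 0$.
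\end{lemm}

\begin{proof}
If $y \in L_m$, then $N_r(y) \leq p^{rm}|y|$, so that $N_r \leq 1$ on $M_r$. For $x \in \hat{L}$, let $\delta_m = \sup_{g \in G^m} |g(x)-x|$, and note that $G_{L_m} = G^m G_L$. If $x \in L$, Ax's theorem gives $s_m \in L_m$ with $|x-s_m| \leq p^2 \delta_m$, and $s_m=x$ for $m \gg 0$. The identity $x = s_1 + \sum_{m \geq 2} (s_m-s_{m-1})$ proves the first assertion.

If $x \in \hat{L}$ is flat to order $r$, we first approximate it by elements of $L$, and find $s_m \in L_m$ with $|x-s_m| = \smallo(p^{-rm})$. The same identity writes $x$ as a series of the required form. The flat vectors form a Banach space for $N_r$, which contains $L$, and every such series converges in that space. Finally, they form a ring, and this ring is a field because $|g(1/x)-1/x| = |g(x)-x|/|x|^2$.
\end{proof}

\begin{theo}
\label{norms}
If $L/K$ is thin, the norms $\|\cdot\|_{r+1}$ and $N_r$ are equivalent on $L$. In particular $\OO_L^{(r)}$ is commensurable with $M_r$.
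\end{theo}

\begin{proof}
By \eqref{upper}, $M_r$ is bounded for $\|\cdot\|_{r+1}$, and hence so is the unit ball of $N_r$. Conversely, take $x \in F$, $u \geq u_0$ and $g \in G^{u+1}$. If $\nu(u)=1$, then $g(x)=x$. Otherwise, prop \ref{estim} and coro \ref{thin} give $|g(x)-x| \leq p c_1 \, p^{-ru} \|x\|_{r+1}$. For the remaining bounded range of $u$, we use $|g(x)-x| \leq |x| \leq \|x\|_{r+1}$.
\end{proof}

\begin{coro}
\label{thmA1}
Part (1) of theorem A holds.
\end{coro}

\begin{proof}
If $n$ is finite, $\hat{L}^n$ is the completion of $L$ for $N_{n-1}$, and $\theta$ is the continuous extension of the inclusion $L \to \hat{L}$. The result is then lemma \ref{flat}. For $n=\infty$, we use $\hat{L}^\infty = \varprojlim \hat{L}^n$.
\end{proof}

\section{Linear forms that vanish on $L$}
\label{dualsec}

This section completes the proofs of theorems A and B. From now on $L/K$ is deeply ramified. For $2 \leq n < \infty$, an \emph{obstruction of level $n$} is a $K$-linear form $\lambda : \bfont_n(\hat{L}) \to K$ of norm at most $1$ that is zero on $L$ and nonzero on $\hat{L} \cdot \xi^{n-1}$.

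\begin{lemm}
\label{hahn}
Take $n \leq \infty$, and let $V \subset \bfont_n(\hat{L})$ be a $K$-subspace that contains $L$ and is not dense. There is an obstruction of some level $j \leq n$ that kills the image of $V$.
\end{lemm}

\begin{proof}
Let $j$ be the least integer such that the image of $V$ is not dense in $\bfont_j(\hat{L})$. We have $j \geq 2$. As $K$ is discretely valued, the Hahn--Banach theorem gives a nonzero form of norm at most $1$ that kills this image. By minimality of $j$, it does not factor through $\bfont_{j-1}(\hat{L})$.
\end{proof}

We embed $K[X,1/E]$ in $K(\!(1/X)\!)$. The Gauss norm of an element is then the supremum of the absolute values of its coefficients. Let $\res$ be the coefficient of $1/X$; it is also the sum of the residues at the roots of $E$. We call $H$ a \emph{polar fraction} if $H = \sum_{j=1}^{n-1} h_j E^{-j}$ with $h_j \in K[X]$ of degree $<e$. In this case $\|H\| = \max_j \|h_j\|$.

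\begin{lemm}
\label{primit}
Let $\lambda$ be an obstruction of level $n$. For each $F$ there is a polar fraction $H$ such that $\lambda(P(\tilde{\pi})) = \res(PH')$ for all $P \in K[X]$. It satisfies $\|H'\| \leq 1$ and $|h_{n-1}(\pi)| \leq nD$.
\end{lemm}

\begin{proof}
The pairing $(P,Q) \mapsto \res(PQ/E^n)$ on $\OO_K[X]/E^n$ is perfect. Hence there is $Q \in \OO_K[X]$ of degree $<ne$ such that $\lambda(P(\tilde{\pi})) = \res(PQ/E^n)$ for all $P$. Let $b \in F$ be the residue of $Q/E^n$ at $\pi$. Taking $P=P_x$ as in lemma \ref{isom}, we find $\Tr_{F/K}(xb) = \lambda(x) = 0$ for all $x \in F$. Therefore $b$ and its conjugates vanish, and $Q/E^n$ is the derivative of a polar fraction $H$. Finally, $Q(\pi) = (1-n) h_{n-1}(\pi) E'(\pi)$.
\end{proof}

Our aim is to show that all the $h_j$, and not only $h_{n-1}$, are $\bigO(D)$. Fix $F_0$. We say that a family $\{P_F\}_{F \supset F_0}$ of elements of $\OO_K[X]$ is \emph{slow} if the Gauss distance from $P_F$ to $\OO_K[X^{\nu_F(u)}]$ tends to $0$ as $u \to +\infty$, uniformly in $F$. Slow families form an $\OO_K$-algebra.

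\begin{lemm}
\label{slow}
\begin{enumerate}
\item The families $E$ and $\phi$ are slow.
\item The quotient and the remainder of a slow family by $E$ are slow.
\item If $P$ is slow, then $|P-P(\pi)|_u \to 0$ as $u \to +\infty$, uniformly in $F$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $P = \sum a_i X^i$ be $E$ or $\phi$. By lemma \ref{discs} and \eqref{different}, $|P-P(\pi)|_u \leq D_{F_0} p^{-u}$. Take $u>1$ and an index $i$ not divisible by $\nu(u)$, and let $j = p^{\vp(i)} < \nu(u)$. The integer $\binom{i}{j}$ is prime to $p$, and $\deg P^{[j]}<e$. By \eqref{gauss} and (1) of prop \ref{ramif},
\[ |a_i| \leq \|P^{[j]}\| \leq p \, |P^{[j]}(\pi)| \leq p^{1+j\rho(u)} D_{F_0} p^{-u} \leq p^{1+c_0} D_{F_0} p^{-u}. \]
This proves (1). Part (2) follows, because Euclidean division in $(\OO_K/\varpi^s)[X]$ by a monic polynomial in $X^q$ preserves the polynomials in $X^q$.

For (3), take $u>w>1$ and $q=\nu(w)$. We have $q\rho(u) \geq u-w$. By \eqref{powers}, every $P \in \OO_K[X^q]$ satisfies $|P-P(\pi)|_u \leq p^{-\kappa(u-w)}$. It remains to take $w$ large, and then $u$ large.
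\end{proof}

\begin{theo}
\label{obstr}
Let $\lambda$ be an obstruction of level $n$. Then $L/K$ is thin, and there are $F_1$ and $c>0$ such that $\|H\| \leq cD$ and $|h_{n-1}(\pi)| \geq D/c$ for all $F \supset F_1$.
\end{theo}

\begin{proof}
Choose $z \in \xi^{n-1} \afont_L$ such that $\delta = |\lambda(z)|$ is nonzero, and apply lemma \ref{approx} to $z$ with some $\eps<\delta$. For $F \supset F_0$, let $S$ be the quotient of $f$ by $E^{n-1}$. The remainder has norm $\|f(\tilde{\pi})\|_{n-1} < \delta$, so that
\begin{equation}
\label{delta}
|{\res(SE^{n-1}H')}| = \delta.
\end{equation}
The family $S$ is slow by lemma \ref{slow}. The residue of $SE^{n-1}H'$ at $\pi$ is $x = (1-n) S(\pi) h_{n-1}(\pi)$, and \eqref{delta} says that $|{\Tr_{F/K}(x)}| = \delta$. For any finite extension $M/K$, the map $\Tr_{M/K}$ has norm at most $p^{1-\vp(\frD_{M/K})}$. Taking $M=F$ gives $|h_{n-1}(\pi)| \geq \delta D/p$. Taking $M=F_u$ and using prop \ref{ramif} gives
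\begin{equation}
\label{large}
|{\Tr_{F/F_u}(x)}| \geq \delta \, p^{u-c_0-1} \quad \text{if $\nu(u)>1$}.
\end{equation}

\emph{A lower bound for $H$.} Since $SE^{n-1}$ is slow, there is $u_1>1$ with the following property: for each $F \supset F_0$, some $P \in \OO_K[X^{\nu(u_1)}]$ satisfies $\|P-SE^{n-1}\|<\delta$. We have $\|P'\| \leq 1/\nu(u_1)$ and $|{\res(P'H)}| = |{\res(PH')}| = \delta$. Hence
\begin{equation}
\label{lower}
\|H\| \geq \delta \, \nu(u_1).
\end{equation}

\emph{The $h_j$ are slow after rescaling.} Write $H = \sum_{i \geq 1} b_i X^{-i}$, so that $|ib_i| \leq 1$. If $u \geq u_1$ and $\nu(u) \nmid i$, then \eqref{lower} and (3) of prop \ref{ramif} give
\[ |b_i| \leq \nu(u) \leq \delta^{-1} p^{c_0+1+u_1-u} \|H\|. \]
Choose $a \in K$ with $|a| = \|H\|$. As $u \to +\infty$, the distance from $H/a$ to $\OO_K[\![X^{-\nu(u)}]\!]$ tends to $0$ uniformly in $F$. By lemma \ref{slow}, the polynomials $E^{n-1}H/a$ form a slow family, and hence so do the $h_j/a$. In particular,
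\begin{equation}
\label{const}
|h_j-h_j(\pi)|_u / \|H\| \to 0 \quad \text{as $u \to +\infty$, uniformly in $F \supset F_0$}.
\end{equation}

\emph{An upper bound for $H$.} Suppose that there is no $F_1 \supset F_0$ such that $\|H\|/D$ is bounded for $F \supset F_1$. Then there is a sequence of fields $F \supset F_0$ along which $D$ and $\|H\|/D$ tend to $+\infty$. We can assume that each $|h_i(\pi)|/\|H\|$ has a limit $\beta_i$. The $\beta_i$ are not all zero by \eqref{gauss}, and $\beta_{n-1}=0$ by lemma \ref{primit}. This is already a contradiction if $n=2$. Otherwise, let $j \leq n-2$ be the largest index with $\beta_j \neq 0$, and write
\[ H = h_j(\pi) E^{-j} (1+\eta), \qquad \eta = \frac{h_j-h_j(\pi)}{h_j(\pi)} + \sum_{i<j} \frac{h_i E^{j-i}}{h_j(\pi)} + \sum_{i>j} \frac{h_i}{h_j(\pi) E^{i-j}}. \]

Take $u$ irrational, so that $\rho(u)$ is irrational. Let $\mathcal{H}_u$ be the Banach algebra of series $\sum_{i \in \ZZ} a_i (X-\pi)^i$ over $\Cp$ with $|a_i| p^{-i\rho(u)} \to 0$, and extend $|\cdot|_u$ to it by the same formula as for polynomials. The polynomial $E$ is invertible in $\mathcal{H}_u$. The map $\res_u$ that gives the coefficient $a_{-1}$ has norm at most $1$ and kills derivatives. On $K[X,1/E]$, it is the sum of the residues in $\Delta_u$.

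Fix $0<\eps' < \delta p^{-c_0-1}$. If $u$ is large, then $|S-S(\pi)|_u \leq \eps'$. By \eqref{const} and $|E|_u = p^{-u}$, taking $u$ large also makes the first two terms of $\eta$ as small as we like, uniformly along a tail of our sequence. Once $u$ is fixed, the third term tends to $0$ along the sequence, by \eqref{gauss} and the choice of $j$. We can therefore choose $u$, and then $F$, such that $D>p^u$ and such that $Z = E \cdot (1+\eta)^{-1/j}$ converges in $\mathcal{H}_u$ with $|Z/E-1|_u \leq \eps'$.

We have $H = h_j(\pi) Z^{-j}$. Since $j \neq n-1$, the element $Z^{n-1}H'$ is the derivative of a constant multiple of $Z^{n-1-j}$. Hence
\[ \Tr_{F/F_u}(x) = \res_u(SE^{n-1}H') = \res_u \bigl( (SE^{n-1}-S(\pi)Z^{n-1}) H' \bigr). \]
As $E^nH' \in \OO_K[X]$, we have $|H'|_u \leq p^{nu}$. The right hand side thus has absolute value at most $\eps' p^{-(n-1)u} p^{nu} = \eps' p^u$. But $\nu(u)>1$ because $D>p^u$, so this contradicts \eqref{large}.

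Hence $\|H\|/D$ is bounded for $F$ containing some $F_1$. By \eqref{lower}, so is $\nu(u_1)/D$, and $L/K$ is thin by coro \ref{thin}.
\end{proof}

\begin{coro}
\label{thmA2}
If $L/K$ is not thin, then $\hat{L}^n = \bfont_n(\hat{L})$ for all $n \leq \infty$, and $\OO_L^{(r)}$ is not commensurable with $M_r$ for any $r \geq 1$.
\end{coro}

\begin{proof}
The first assertion follows from lemma \ref{hahn} and theorem \ref{obstr}. It implies that $\OO_L^{(r)}$ is $p$-adically dense in $\OO_L$. If $N_r$ were bounded on $\OO_L^{(r)}$, it would then be bounded on $\OO_L$. But for every $u$ there is $F$ with $\nu(u)>1$. The distance from $\pi$ to $F_u$ is then $|\pi| \geq 1/p$, and Ax's theorem gives $N_r(\pi) \geq p^{ru-3}$. We conclude by lemma \ref{flat}.
\end{proof}

An extension that is not thin is deeply ramified, and then $\xi$ is a nonzero non-unit of $\bfont_n(\hat{L})$ for $n \geq 2$. Theorems A and B now follow from theorem \ref{norms} and coros \ref{thmA1} and \ref{thmA2}.

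\section{Subalgebras of $\bfont_n(\hat{L})$}
\label{subsec}

It remains to prove theorem C. The main step is a regularity statement: if an obstruction kills $aL$, then $\theta(a)$ is flat to order $1$.

\begin{lemm}
\label{digits}
Assume that $L/K$ is thin, with $u_0$ and $c_1$ as in coro \ref{thin}. Let $T = \sum t_j E^{-j}$ be a polar fraction such that $\|T\| \leq \mu D$ and $\|T'\| \leq \mu$ for some $\mu>0$. Then $\|t_j'\| \leq p\mu$ for all $j$. If $u \geq u_0+1$ and $\nu(u)>1$, then $|t_j-t_j(\pi)|_u \leq p^2 c_1 \mu D p^{-u}$.
\end{lemm}

\begin{proof}
The polar fraction $\sum t_j' E^{-j} = T' + \sum j t_j E' E^{-j-1}$ has norm at most $p\mu$. The second assertion follows from lemma \ref{integ} and coro \ref{thin}, applied at $u-1$.
\end{proof}

\begin{prop}
\label{regul}
Let $\lambda$ be an obstruction of level $n$, and take $a \in \bfont_n(\hat{L})$ such that $\lambda(aL)=0$. Then $\theta(a)$ is flat to order $1$.
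\end{prop}

\begin{proof}
We can assume that $\|a\|_n \leq 1$ and $\theta(a) \neq 0$, so that $\lambda^*(x) = \lambda(ax)$ is an obstruction. Let $H$ and $H^*$ be the polar fractions attached to $\lambda$ and $\lambda^*$. By theorem \ref{obstr}, $L/K$ is thin, and for $F$ containing some $F_1$ we have $\|H\|, \|H^*\| \leq cD$ and $|h_{n-1}(\pi)| \geq D/c$. We will approximate $\theta(a)$ by
\[ a_F = h^*_{n-1}(\pi)/h_{n-1}(\pi) \in F. \]

Take $0<\eps<1$, let $F_0$ and $f$ be given by lemma \ref{approx} for a lift of $a$, and take $F \supset F_0F_1$. In what follows, $c$ denotes various constants independent of $\eps$, $F$ and $u$, and $c_\eps$ denotes constants that may depend on $\eps$ but not on $F$ or $u$. Let $[\,\cdot\,]_-$ be the projection from $K(\!(1/X)\!)$ onto $X^{-1}K[\![1/X]\!]$ with kernel $K[X]$, and let
\[ W = [(H^*)'-fH']_-, \qquad T = [H^*-fH]_- = \sum_{j=1}^{n-1} t_j E^{-j}. \]
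We have $\res(PW) = \lambda((a-f(\tilde{\pi}))P(\tilde{\pi}))$ for $P \in K[X]$, so that $E^nW$ is a polynomial of norm at most $\eps$. We also have $T' + [f'H]_- = W$ and $\|f'\| \leq c_\eps/D$. Hence $\|T\| \leq cD$ and $\|T'\| \leq c_\eps$, and lemma \ref{digits} applies to $H$ with $\mu=c$ and to $T$ with $\mu=c_\eps$.

Multiplying $T' + [f'H]_- = W$ by $E^n$ gives
\[ (1-n) t_{n-1} E' + ES \equiv E^n W \bmod E^2, \quad \text{where } S = t_{n-1}' - (n-2) t_{n-2} E' + f' h_{n-1} \]
(with $t_0=0$). Evaluating at $\pi$, we get $|t_{n-1}(\pi)| \leq c\eps D$, so that $\|t_{n-1}E'\| \leq c\eps$ by \eqref{gauss}. The congruence then shows that the remainder of $S$ modulo $E$ has norm at most $c\eps$. Since $\|S\| \leq c_\eps$, we have $|S|_u \leq \max(c\eps, c_\eps p^{-u})$.

Consider the polynomial
\[ P = t_{n-1} - (n-2) t_{n-2}(\pi) E + h_{n-1}(\pi) f \in F[X]. \]
If $u \geq u_0+1$ and $\nu(u)>1$, lemma \ref{digits} gives $|P'-S|_u \leq c_\eps p^{-u}$. There is therefore $u_\eps \geq u_0+1$, independent of $F$, such that $F_0 \subset L_{u_\eps}$ and such that $|P'|_u \leq c\eps$ whenever $u \geq u_\eps$ and $\nu(u)>1$.

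Take such a $u$, and take $g \in G^{u+1}$. The polynomials $E$ and $f$ take the same values at $\pi$ and at $g(\pi)$. By lemma \ref{integ} and coro \ref{thin},
\[ |(g-1)(t_{n-1}(\pi))| = |P(g(\pi))-P(\pi)| \leq c \eps D p^{-u}. \]
Lemma \ref{digits} also gives $|(g-1)(h_{n-1}(\pi))| \leq cDp^{-u}$. By the definition of $T$, we have $a_F = f(\pi) + t_{n-1}(\pi)/h_{n-1}(\pi)$. Since $|t_{n-1}(\pi)| \leq c\eps D$ and $|h_{n-1}(\pi)| \geq D/c$, we obtain
\[ |a_F-\theta(a)| \leq c\eps \quad \text{and} \quad |g(a_F)-a_F| \leq c\eps p^{-u}. \]
The first inequality does not involve $u$, and the second one is trivial if $\nu(u)=1$. Both therefore hold for all $F \supset F_0F_1$, $u \geq u_\eps$ and $g \in G^{u+1}$.

As $a_F$ does not depend on $\eps$, the first inequality shows that $a_F \to \theta(a)$ along the directed set of all $F$. Passing to the limit in the second one gives $|g(\theta(a))-\theta(a)| \leq c\eps p^{-u}$ for $u \geq u_\eps$ and $g \in G^{u+1}$. Hence $\theta(a)$ is flat to order $1$.
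\end{proof}

\begin{prop}
\label{power}
Take $2 \leq n<\infty$ and $a \in \bfont_n(\hat{L})$. Assume that $\theta(a)$ is flat to order $1$, and that the image of $a$ in $\bfont_2$ is not in $\hat{L}^2$. Then the closure of $L[a]$ contains $\hat{L} \cdot \xi^{n-1}$.
\end{prop}

\begin{proof}
By lemma \ref{flat}, $\theta(a) = \sum y_m$ with $y_m \in L_m$ and $|y_m| = \smallo(p^{-m})$. By \eqref{upper}, $\|y_m\|_j = \smallo(p^{(j-2)m})$ for all $j$. In particular the partial sums $s_m = y_1+\cdots+y_m$ converge in $\bfont_2$ to some $s \in \hat{L}^2$. Let $w \in \bfont_n(\hat{L})$ be a lift of $a-s \in \bfont_2(\hat{L})$. It lies in $\Fil^1$ and not in $\Fil^2$.

Let $b_m = a-s_m-w$. We have $\|b_m\|_1 = \smallo(p^{-m})$ and $\|b_m\|_2 = \smallo(1)$, while for $j \geq 3$ the bound on the $y_m$ gives $\|b_m\|_j = \smallo(p^{(j-2)m})$. In the notation of lemma \ref{weight}, $\|b_m\|_{n,m} = \smallo(p^{-m})$ and $\|w\|_{n,m} = \bigO(p^{-m})$. Therefore
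\[ \|(a-s_m)^{n-1}-w^{n-1}\|_n \leq p^{(n-1)m} \|(w+b_m)^{n-1}-w^{n-1}\|_{n,m} = \smallo(1). \]
The closure of $L[a]$ thus contains $L \cdot w^{n-1}$, which is dense in $\hat{L} \cdot \xi^{n-1}$.
\end{proof}

We can now prove theorem C. If $L/K$ is thin and the image of $R$ lies in $\hat{L}^2$, then $R$ is not dense, since $\xi \notin \hat{L}^2$ by theorem A.

Conversely, assume that $R$ is not dense. We can assume that $n$ is finite and that $R$ is closed, so that $L \subset R$ by prop \ref{newton}. By lemma \ref{hahn}, an obstruction $\lambda$ of some level $j \leq n$ kills the image of $R$ in $\bfont_j$. The extension $L/K$ is thin by theorem \ref{obstr}. If $a$ belongs to this image, then $\theta(a)$ is flat to order $1$ by prop \ref{regul}. Since $\lambda$ kills $L[a]$ but not $\hat{L} \cdot \xi^{j-1}$, prop \ref{power} shows that the image of $a$ in $\bfont_2$ lies in $\hat{L}^2$. This proves theorem C.

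\end{document}
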